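\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf 1(#1)}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\pen}{pen}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the oracle inequalities for the Lasso\\
in additive hazards models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Lasso with data-driven weights introduced by Ga\"iffas
and Guilloux for the high-dimensional additive hazards model. We give a
short proof of their empirical Bernstein inequality, for all values of
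its parameters and with smaller constants, and of their oracle
inequalities. The argument uses one exponential martingale and one
application of Fubini's theorem. It needs neither the predictable
variation nor a peeling. It also recovers a factor $2$ that is missing in
the original derivation of the oracle inequalities. For a dictionary of
size $M$ and a confidence parameter $x$, these inequalities hold as stated
when $x+\log M\le100$, and they always hold once the weights are
multiplied by $1.002$. We show that some such proviso is necessary.
\end{abstract}

\section{Introduction}

Studies that relate gene expression to survival record thousands of
covariates on few patients, and many of the survival times are censored.
The additive hazards model \cite{Aalen} is convenient for such data. Its
baseline hazard can be eliminated by a least-squares criterion
\cite{LinYing}, to which one adds an $\ell_1$ penalty.

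Ga\"iffas and Guilloux \cite{GG} gave a non-asymptotic analysis of this
procedure. Their Theorems~1 and~2 are a slow and a fast oracle inequality,
both with leading constant $1$. Both rest on their Theorem~3, a Bernstein
inequality for counting process martingales in which the variance term is
the observable optional variation. (Numbers and constants refer to the
arXiv version of \cite{GG}.) Their proof of Theorem~3 applies Bernstein's
inequality with the predictable variation, and then applies it again to
the difference of the two variations. It treats small variances
separately, peels the range of the predictable variation, and finally
exchanges the two variations inside an iterated logarithm. Related
inequalities are obtained by way of the predictable variation in
\cite{HRR,Lemler}.

In discrete time, the predictable variation can be avoided by bounding
$\log(1+a)$ from below by a quadratic, as in Fan, Grama and Liu
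\cite{FGL}. This gives deviation bounds that are linear in the variance
term \cite{HRMS20}. There are two established ways of turning them into a
bound with a square root and an iterated logarithm. Howard, Ramdas,
McAuliffe and Sekhon \cite{HRMS21} stitch linear bounds over geometric
epochs. The method of mixtures \cite{RS,PKL,Bal} integrates the
exponential martingales against a prior. Orabona \cite{Orabona} gives a
short version of it, based on a change of measure and the inversion of a
Legendre transform. For the Lasso itself, the leading constant $1$ is due
to Koltchinskii, Lounici and Tsybakov \cite{KLT}, and their argument was
shortened in \cite{BLT,BT}. The shortest route to the results of
\cite{GG} that we can assemble from the literature is to transfer
\cite{HRMS21} or \cite{Orabona} to continuous time, to tune its
parameters, and to apply \cite{BT}. We keep the quadratic bound of
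\cite{FGL} and the convexity argument of \cite{BLT,BT}, and we simplify
the step between them. We have two motivations.

\emph{First motivation.} The empirical Bernstein inequality has a proof of
a few lines. Each guess of the variance gives a linear bound. If the
desired inequality fails, then the linear bound fails on a whole interval
of guesses, of fixed logarithmic length, and Fubini's theorem bounds the
probability of this. The argument is a relative of both stitching and
mixing, but it has no epochs, no series, no change of measure and no
transform to invert. It gives one inequality,
Theorem~\ref{thm:main} below, from which the whole three-parameter family
in \cite[Theorem~3]{GG} follows by substitution.

\emph{Second motivation.} The oracle inequalities need each noise
coordinate to be at most \emph{half} of the corresponding weight. This is
the event used in \cite{GG}, but the constants in their Theorem~3 only
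bound the noise by the full weight. To close the gap one needs the exact
Gaussian constant $\sqrt2$ in front of the variance term. The bounds in
\cite[Theorem~1]{HRMS21} and \cite[Theorem~2]{Orabona} have a larger
constant, depending on a tuning parameter, whereas Theorem~\ref{thm:main}
has $\sqrt2$. We obtain the oracle inequalities with the original weights
when $x+\log M\le100$, and without restriction after increasing the
weights by $0.2\%$. We do not prove them for the original weights and all
$x$, because that statement is false (Proposition~\ref{prop:false}).

Sections~\ref{sec:model} and~\ref{sec:construction} recall the model and
the estimator. The oracle inequalities are stated in
Section~\ref{sec:oracle} and the deviation inequalities in
Section~\ref{sec:bernstein}. Theorems~1--3 are numbered as in \cite{GG}.
All proofs are in Section~\ref{sec:proofs}, and they use only textbook
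facts about martingales.

\section{The high-dimensional Aalen model}
\label{sec:model}

We work with a filtration $(\mathcal F_t)$ satisfying the usual
conditions, and observe i.i.d.\ triples $(X_i,N^i,Y^i)$, $i=1,\dots,n$, on
the time interval $[0,1]$. The covariate $X_i\in\R^d$ is
$\mathcal F_0$-measurable, $Y^i$ is predictable with values in $[0,1]$,
and $N^i$ is a counting process such that
\[
M^i=N^i-\Lambda^i,\qquad
\Lambda^i_t=\int_0^t\big(\lambda_0(s)+h_0(X_i)\big)Y^i_s\,ds,
\]
is an $(\mathcal F_t)$-martingale. The functions $\lambda_0,h_0\ge0$ are
unknown, and $h_0$ is to be estimated. The $N^i$ are independent and have
no fixed jump times, so almost surely no two of them jump together.

\section{The $\ell_1$-penalization procedure}
\label{sec:construction}

\subsection{The least-squares functional}

For $h:\R^d\to\R$, let $\bar h_Y(t)=\sum_ih(X_i)Y^i_t/\sum_iY^i_t$, with
$0/0=0$, and put
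\[
\norm h_n^2=\frac1n\sum_{i=1}^n\int_0^1(h(X_i)-\bar h_Y(t))^2Y^i_t\,dt,
\qquad \norm h_{n,\infty}=\max_{i\le n}|h(X_i)|.
\]
We write $\inr{\cdot,\cdot}_n$ for the bilinear form of $\norm\cdot_n^2$.
Given a dictionary $h_1,\dots,h_M$ and $b\in\R^M$, let $h_b=\sum_jb_jh_j$
and
\[
R_n(b)=\norm{h_b}_n^2-\frac2n\sum_{i=1}^n\int_0^1
(h_b(X_i)-\bar h_{b,Y}(t))\,dN^i_t.
\]
The noise attached to $h$ and its rescaled optional variation are
\[
Z_t(h)=\frac1n\sum_{i=1}^n\int_0^t(h(X_i)-\bar h_Y(s))\,dM^i_s,\qquad
\hat V_t(h)=\frac1n\sum_{i=1}^n\int_0^t(h(X_i)-\bar h_Y(s))^2\,dN^i_s.
\]

\subsection{The weights}

Fix $x>0$. The weights of \cite{GG} are
\begin{equation}\label{eq:weights}
\hat w(h)=2\sqrt2\,\sqrt{\frac{x+\log M+\hat\ell(h)}n\,\hat V_1(h)}
+c\,\frac{x+1+\log M+\hat\ell(h)}n\,\norm h_{n,\infty},
\end{equation}
where $c=4\sqrt{14/3}+2/3$, so that $8<c<10$, and
\[
\hat\ell(h)=2\log\log\Big(\frac{6en\hat V_1(h)+56x\norm h_{n,\infty}^2}
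{24x\norm h_{n,\infty}^2}\vee e\Big).
\]
If $\norm h_{n,\infty}=0$, then $Z_t(h)=0$ and we set $\hat w(h)=0$. We use
the penalty
\[
\pen(b)=\sum_{j=1}^M\hat w_j|b_j|,\qquad \hat w_j=\gamma\,\hat w(h_j),
\]
where $\gamma=1$ is the original choice. We assume that
\begin{equation}\label{eq:cond}
\text{either}\quad\gamma=1\ \text{ and }\ x+\log M\le100,
\qquad\text{or}\quad\gamma\ge1.002.
\end{equation}
The first case covers, for example, $M=10^{20}$ and $x=50$.

\section{Oracle inequalities}
\label{sec:oracle}

Let $B\subset\R^M$ be any convex set. The slow inequality requires no
condition on the dictionary.

\begin{theorem}\label{thm:slow}
Assume \eqref{eq:cond}, and let $\hat\beta$ minimize $R_n+\pen$ over $B$.
With probability larger than $1-29e^{-x}$,
\begin{equation}\label{eq:slow}
\norm{h_{\hat\beta}-h_0}_n^2\le\inf_{\beta\in B}
\Big(\norm{h_\beta-h_0}_n^2+2\pen(\beta)\Big).
\end{equation}
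\end{theorem}

Let $J(\beta)$ be the support of $\beta$, and let $b_J$ be the vector $b$
with its coordinates outside $J$ set to zero. With $J=J(\beta)$ and
$\inf\emptyset=\infty$, define
\[
\mu_3(\beta)=\inf\big\{\mu>0:\ |b_J|_2\le\mu\norm{h_b}_n\ \text{ whenever }
\pen(b_{J^c})\le3\pen(b_J)\big\}.
\]

\begin{theorem}\label{thm:fast}
Assume \eqref{eq:cond}, and let $\hat\beta$ minimize $R_n+2\pen$ over $B$.
With probability larger than $1-29e^{-x}$,
\begin{equation}\label{eq:fast}
\norm{h_{\hat\beta}-h_0}_n^2\le\inf_{\beta\in B}
\Big(\norm{h_\beta-h_0}_n^2+\frac94\,\mu_3(\beta)^2\,
|\hat w_{J(\beta)}|_2^2\Big).
\end{equation}
\end{theorem}

The restricted eigenvalue condition $\mathrm{RE}(s,3)$ of \cite{BRT} asks
that $\kappa(s,3)>0$. Here $\kappa(s,3)$ is the infimum of
$\norm{h_b}_n/|b_J|_2$ over all $J$ and $b$ with $|J|\le s$, $b_J\ne0$ and
$\pen(b_{J^c})\le3\pen(b_J)$. Since $\mu_3(\beta)\le1/\kappa(s,3)$ when
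$|J(\beta)|\le s$, we get the following.

\begin{corollary}
Under $\mathrm{RE}(s,3)$, Theorem~\ref{thm:fast} holds with $\mu_3(\beta)$
replaced by $1/\kappa(s,3)$ and the infimum restricted to
$|J(\beta)|\le s$.
\end{corollary}

Condition \eqref{eq:cond} cannot simply be dropped.

\begin{proposition}\label{prop:false}
Let $\gamma=1$ and let $x$ be large enough. For each of \eqref{eq:slow}
and \eqref{eq:fast}, there is a model with $n=2$, $M=1$ and $B=\R$ in
which the inequality fails with probability at least $x^{1/4}e^{-x}/5$.
\end{proposition}

\begin{remark}
For $\gamma=1$, any $x\ge2$ and any $M$, our proof gives \eqref{eq:slow}
and \eqref{eq:fast} with probability at least
$1-(5+\frac73\sqrt{x+\log M})e^{-x}$.
\end{remark}

\begin{remark}
In \cite{GG}, $\mu_3$ and $\kappa$ are written with
$|\mathbf G_nb|_2/\sqrt n$, where $\mathbf G_n$ is the square root of the
Gram matrix, and this quantity is identified with $\norm{h_b}_n$. In fact
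$\norm{h_b}_n=|\mathbf G_nb|_2$. We use $\norm{h_b}_n$ throughout, as their
proof does. Keeping the factor $\sqrt n$ would only enlarge the right-hand
side of \eqref{eq:fast}.
\end{remark}

\section{Empirical Bernstein inequalities}
\label{sec:bernstein}

The next statement is \cite[Theorem~3]{GG}, with an improvement in its
last sentence.

\begin{theorem}\label{thm:bernstein}
Let $c_\ell>1$, $\epsilon>0$ and $c_0>0$ satisfy
$ec_0>2(4/3+\epsilon)c_\ell$, and put
\begin{gather*}
c_1=2\sqrt{1+\epsilon},\qquad
c_2=2\sqrt{2\max(c_0,2(1+\epsilon)(4/3+\epsilon))}+2/3,\\
c_3=8+6(\log(1+\epsilon))^{-c_\ell}\sum_{j\ge1}j^{-c_\ell}.
\end{gather*}
Fix $h$, $t\in[0,1]$ and $x>0$. When $\norm h_{n,\infty}>0$, let
\[
\tilde\ell=c_\ell\log\log\Big(
\frac{2en\hat V_t(h)+8e(4/3+\epsilon)x\norm h_{n,\infty}^2}
{4(ec_0-2(4/3+\epsilon)c_\ell)\norm h_{n,\infty}^2}\vee e\Big).
\]
Then
\[
\P\Big[\norm h_{n,\infty}>0,\ \ |Z_t(h)|\ge
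c_1\sqrt{\frac{x+\tilde\ell}n\,\hat V_t(h)}
+c_2\,\frac{x+1+\tilde\ell}n\,\norm h_{n,\infty}\Big]\le c_3e^{-x}.
\]
This remains true with the smaller constants $c_1=2$ and $c_3=4$.
\end{theorem}

All three theorems come from the following inequality.

\begin{theorem}\label{thm:main}
Let $H^1,\dots,H^n$ be predictable processes with values in $[-1,1]$. Fix
$t\in[0,1]$ and put
\[
S=\sum_{i=1}^n\int_0^tH^i_s\,dM^i_s,\qquad
V=\sum_{i=1}^n\int_0^t(H^i_s)^2\,dN^i_s.
\]
For $y\ge2$ and $v>0$, let $z=y+2\log\log\big((V/v)\vee e\big)$. Then
\[
\P\Big[|S|\ge\sqrt{2z(V\vee v)}+z\Big]\le
\Big(5+\frac73\sqrt y\Big)e^{-y}.
\]
\end{theorem}

We apply it with $H^i_s=(h(X_i)-\bar h_Y(s))/(2\norm h_{n,\infty})$, again
with $0/0=0$. On the event $\norm h_{n,\infty}>0$, this gives
\begin{equation}\label{eq:scaling}
S=\frac{nZ_t(h)}{2\norm h_{n,\infty}},\qquad
V=\frac{n\hat V_t(h)}{4\norm h_{n,\infty}^2}.
\end{equation}

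\section{Proofs}
\label{sec:proofs}

\subsection{Decomposition of the least-squares functional}

For every $h$ and $t$ we have $\sum_i(h(X_i)-\bar h_Y(t))Y^i_t=0$. So in
$\sum_i\int_0^1(h(X_i)-\bar h_Y(t))\,d\Lambda^i_t$ we may replace
$\lambda_0(t)+h_0(X_i)$ by $h_0(X_i)-\bar h_{0,Y}(t)$, and this sum equals
$n\inr{h,h_0}_n$. Writing $N^i=\Lambda^i+M^i$, we get
\begin{equation}\label{eq:risk}
R_n(b)=\norm{h_b-h_0}_n^2-\norm{h_0}_n^2-2\sum_{j=1}^Mb_jZ_1(h_j).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{One guess of the variance.} Regard $S=S_t$ as a process in $t$. Since
the $N^i$ do not jump together, $|\Delta S_s|\le1$ and
$V=\sum_{s\le t}(\Delta S_s)^2$. For $|\lambda|<1$, the Dol\'eans-Dade
exponential
\[
L_t=e^{\lambda S_t}\prod_{s\le t}(1+\lambda\Delta S_s)e^{-\lambda\Delta S_s}
\]
satisfies $dL=\lambda L_-\,dS$, as one checks at the jumps and between
them. It is thus a positive local martingale, and $\E L_t\le1$. The power
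series of the logarithm gives $\log(1+p)-p\ge-p^2/(2(1-|p|))$ for $|p|<1$.
Taking $\lambda=\pm1/(1+u)$ with $u>0$, we obtain
\[
\log L_t\ge\lambda S-\frac{\lambda^2V}{2(1-|\lambda|)}
=\frac{\pm S-V/(2u)}{1+u}.
\]
By Markov's inequality, $\P[|S|\ge V/(2u)+ur+r]\le2e^{-r}$ for all $r>0$.
With $u=\sqrt{a/(2r)}$, where $a>0$ is our guess of $V$, this reads
\begin{equation}\label{eq:line}
\P\Big[|S|\ge\sqrt{\frac r{2a}}\,(V+a)+r\Big]\le2e^{-r}.
\end{equation}

\emph{Averaging over the guess.} Write $V\vee v=ve^\sigma$ with
$\sigma\ge0$, and put $\zeta(s)=y+2\log(s\vee1)$, so that
$z=\zeta(\sigma)$. Let $\rho=1/\sqrt{2y}$ and $\theta=1-\rho^2$. Then
$\theta\cosh^2\rho\le1$, because $\tanh\rho\le\rho$. For $s\in\R$, let
$E_s$ be the event in \eqref{eq:line} with $a=ve^{s+2\rho}$ and
$r=\theta\zeta(s)$. If $\sigma-4\rho\le s\le\sigma$, then $r\le\theta z$
and
\[
\sqrt{\frac r{2a}}\,(V+a)+r\le
\sqrt{2r(V\vee v)}\,\cosh\Big(\frac{s-\sigma}2+\rho\Big)+r
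\le\sqrt{2z(V\vee v)}+z.
\]
Hence, on the event $E$ of the theorem, $E_s$ occurs for every $s$ in a
subinterval of $[-4\rho,\infty)$ of length $4\rho$. By Fubini's theorem,
\[
4\rho\,\P[E]\le\int_{-4\rho}^\infty\P[E_s]\,ds
\le2e^{-\theta y}\int_{-4\rho}^\infty\frac{ds}{(s\vee1)^{2\theta}}
=2\sqrt e\,e^{-y}\Big(4\rho+2+\frac1{y-1}\Big).
\]
As $y\ge2$, we have $1/(y-1)\le2\rho$. Therefore
$\P[E]\le\sqrt e\,(3+\sqrt{2y})e^{-y}\le(5+\frac73\sqrt y)e^{-y}$.
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bernstein}}

We prove the version with $c_1=2$ and $c_3=4$, which is trivial for $x<1$.
For $x\ge1$, apply Theorem~\ref{thm:main} to \eqref{eq:scaling} with
$y=2x$ and $v=c_0/2$. The exceptional event has probability at most
$(5+\frac73\sqrt{2x})e^{-2x}\le4e^{-x}$.

The fraction in $\tilde\ell$ is at least $2V/c_0=V/v$, so $z\le2q$ with
$q=x+\tilde\ell$. Put $b=c_2/2-1/3$. Then $b\ge\sqrt{2c_0}$ and
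$b\ge4/\sqrt3>20/9$, the latter giving $b/4+2\le b+1/3$. Outside the
exceptional event, using $\sqrt q\le q/4+1$,
\[
|S|<2\sqrt{qV}+b\sqrt q+2q\le2\sqrt{qV}+\Big(\frac b4+2\Big)q+b
\le2\sqrt{qV}+\frac{c_2}2(q+1).
\]
Multiplying by $2\norm h_{n,\infty}/n$ gives the claim. \hfill$\square$

\subsection{Preliminaries for the oracle inequalities}

\begin{lemma}\label{lem:noise}
Under \eqref{eq:cond}, the event
$A=\{2|Z_1(h_j)|\le\hat w_j\text{ for all }j\}$ has probability larger
than $1-29e^{-x}$.
\end{lemma}

\begin{proof}
We may assume $x\ge2$. Put $\bar x=x+\log M$, and apply
Theorem~\ref{thm:main} to \eqref{eq:scaling} with $h=h_j$, $t=1$,
$y=\gamma\bar x$ and $v=y/2$. The fraction in $\hat\ell(h_j)$ equals
$eV/x+7/3\ge V/v$, so $z\le\gamma q$ with $q=\bar x+\hat\ell(h_j)$. Also
$2v\le z$. Outside the exceptional event,
\[
|S|\le\sqrt{2zV}+2z\le\gamma\big(\sqrt{2qV}+2q\big).
\]
Multiplying by $4\norm{h_j}_{n,\infty}/n$ and using $c>8$ gives
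$2|Z_1(h_j)|\le\hat w_j$. A union bound over $j$ yields
\[
\P[A^c]\le\Big(5+\frac73\sqrt{\gamma\bar x}\,e^{-(\gamma-1)\bar x}\Big)e^{-x}.
\]
Finally, $\gamma\bar xe^{-2(\gamma-1)\bar x}\le100$ in both cases of
\eqref{eq:cond}: for $\gamma\ge1.002$, its maximum over $\bar x$ is
$\gamma/(2e(\gamma-1))\le501/(2e)$. We conclude with $5+70/3<29$.
\end{proof}

The rest is deterministic and follows \cite[Lemma~A.2]{BLT} and \cite{BT}.
Let $m\in\{1,2\}$, and let $\hat\beta$ minimize $F=R_n+m\pen$ over $B$.
Take $\beta\in B$ and put $\delta=\hat\beta-\beta$. Since $F(b)$ is
$\norm{h_b}_n^2$ plus a convex function of $b$, we have for $0<s<1$
\[
F(\hat\beta)\le F((1-s)\hat\beta+s\beta)\le
(1-s)F(\hat\beta)+sF(\beta)-s(1-s)\norm{h_\delta}_n^2.
\]
Subtracting $F(\hat\beta)$, dividing by $s$ and letting $s\to0$ gives
$F(\hat\beta)+\norm{h_\delta}_n^2\le F(\beta)$. By \eqref{eq:risk}, on the
event $A$,
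\begin{equation}\label{eq:basic}
\norm{h_{\hat\beta}-h_0}_n^2-\norm{h_\beta-h_0}_n^2+\norm{h_\delta}_n^2
\le\pen(\delta)+m\big(\pen(\beta)-\pen(\hat\beta)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:slow}}

For $m=1$, the right-hand side of \eqref{eq:basic} is at most
$2\pen(\beta)$, by the triangle inequality. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:fast}}

Let $m=2$ and $J=J(\beta)$. Since
$\pen(\beta)-\pen(\hat\beta)\le\pen(\delta_J)-\pen(\delta_{J^c})$, the
right-hand side of \eqref{eq:basic} is at most
$3\pen(\delta_J)-\pen(\delta_{J^c})$. If this is not positive, or if
$\mu_3(\beta)=\infty$, we are done. Otherwise the definition of
$\mu_3(\beta)$ applies to $\delta$, and
\[
3\pen(\delta_J)\le3|\hat w_J|_2\,\mu_3(\beta)\norm{h_\delta}_n
\le\frac94\mu_3(\beta)^2|\hat w_J|_2^2+\norm{h_\delta}_n^2.
\]
Inserting this in \eqref{eq:basic} gives \eqref{eq:fast}. \hfill$\square$

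\subsection{Proof of Proposition~\ref{prop:false}}

This subsection is not used in the proofs above. Throughout, $x$ is large.

\emph{A stopping time.} We use the mixture identity of Robbins and
Siegmund \cite{RS}. Let $\Pi$ be a Poisson process of rate $1$ and let
$D_t=t-\Pi_t$. Since $\log(1-\lambda)\le-\lambda-\lambda^2/2$, the
martingale $W_t=x^2\int_0^{1/x^2}(1-\lambda)^{\Pi_t}e^{\lambda t}\,d\lambda$
satisfies
\begin{equation}\label{eq:W}
W_t\le e^{(D_t)_+/x^2}\qquad\text{and, if }\Pi_t>0,\qquad
W_t\le x^2\sqrt{2\pi/\Pi_t}\;e^{D_t^2/(2\Pi_t)}.
\end{equation}
By the central limit theorem $W_t\to0$ in probability, hence almost surely
by martingale convergence. Moreover $W_0=1$ and $W$ has no upward jumps.
Let $\tau$ be the first time $W$ reaches $K=x^{-1/4}e^x$. Optional stopping
gives $\P[\tau<\infty]=1/K$.

On $\{\tau<\infty\}$, write $k=\Pi_\tau$, $D=\tau-k$ and
$z=x+2\log\log(k\vee3)$. The first bound in \eqref{eq:W} gives
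$D\ge x^3/2$. We claim that
\begin{equation}\label{eq:cross}
D>\sqrt{2zk}+10(z+1).
\end{equation}
Suppose not. Then $k\ge x^5/20$, since otherwise $z\le2x$ and
$D\le x^3/\sqrt5+O(x)$. Hence $z=O(k^{1/5})$ and $D^2/(2k)\le z+1$. The
second bound in \eqref{eq:W} now gives
\[
K\le x^2\sqrt{2\pi/k}\;e^{x+1}\log^2k=O\big(x^{-1/2}e^x\log^2x\big),
\]
which is a contradiction.

\emph{The two models.} Choose $a$ with $\P[\tau\le a]\ge1/(2K)$. Let $X$ be
uniform on $\{0,1\}$ and let $h_1=\ind{\cdot=1}$. Each of the two
individuals has its own copy of $\Pi$, independent of $X$, and the
filtration is generated by the observations. An individual with $X=0$ has
$Y\equiv1$, and one with $X=1$ has $N_t=\Pi_{(at)\wedge\tau}$. We work on
the event that exactly one individual has $X=1$ and that its $\tau$ is at
most $a$. This event has probability at least $1/(4K)$. The symbols
$\tau,k,D,z$ refer to that individual, and $g=\norm{h_1}_n^2$.

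For \eqref{eq:fast}, take $\lambda_0=0$ and $h_0=ah_1$. Let
$Y_t=\ind{at\le\tau}$ if $X=1$, and $N\equiv0$ if $X=0$. Then
\[
g=\frac\tau{4a},\qquad R_n(b)=gb^2-\frac{kb}2,\qquad
\hat V_1(h_1)=\frac k8,\qquad x+\hat\ell(h_1)\le z.
\]
So $2\hat w_1\le\sqrt{2zk}+10(z+1)<D$. As $\tau\ge k\vee(x^3/2)$, we also
have $\hat w_1=O(\tau^{2/3})$. The estimator is
$\hat\beta=(k/4-\hat w_1)_+/g$, and therefore
\[
g(a-\hat\beta)=\min\Big(\frac\tau4,\ \frac D4+\hat w_1\Big)>\frac32\hat w_1.
\]
Since $\mu_3(a)^2=1/g$, the loss $g(a-\hat\beta)^2$ exceeds the bound
given by $\beta=a$ in \eqref{eq:fast}.

For \eqref{eq:slow}, take $h_0=0$ and $\lambda_0=a/\eta$, with $0<\eta<1$.
Let $Y_t=\eta\,\ind{at\le\tau}$ if $X=1$, and $N_t=\Pi_{at/\eta}$ if $X=0$.
Let $\Pi'$ be the Poisson process of the individual with $X=0$. Then $g>0$
and $R_n(b)=gb^2-2pb$, where, almost surely as $\eta\to0$,
\[
p=\frac{k-\eta\Pi'_{\tau/\eta}}{2(1+\eta)}\to-\frac D2,\qquad
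\hat V_1(h_1)=\frac{k+\eta^2\Pi'_{\tau/\eta}}{2(1+\eta)^2}\to\frac k2.
\]
Thus $\lim\hat w_1\le\sqrt{2zk}+5(z+1)<D=\lim2|p|$. By Fatou's lemma, for
small $\eta$ we have $2|p|>\hat w_1$ with probability at least $1/(5K)$. In
that case $\hat\beta\ne0$ and the loss is positive, while $\beta=0$ gives
the bound $0$ in \eqref{eq:slow}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Aalen} O.~Aalen. A model for nonparametric regression analysis of
counting processes. In \emph{Mathematical Statistics and Probability
Theory}, Lecture Notes in Statistics 2, 1--25. Springer, 1980.

\bibitem{Bal} A.~Balsubramani. Sharp finite-time iterated-logarithm
martingale concentration. arXiv:1405.2639, 2014.

\bibitem{BLT} P.~C. Bellec, G.~Lecu\'e and A.~B. Tsybakov. Slope meets
Lasso: improved oracle bounds and optimality. \emph{Ann. Statist.}
46:3603--3642, 2018.

\bibitem{BT} P.~C. Bellec and A.~B. Tsybakov. Bounds on the prediction
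error of penalized least squares estimators with convex penalty. In
\emph{Modern Problems of Stochastic Analysis and Statistics}. Springer,
2017. arXiv:1609.06675.

\bibitem{BRT} P.~J. Bickel, Y.~Ritov and A.~B. Tsybakov. Simultaneous
analysis of Lasso and Dantzig selector. \emph{Ann. Statist.}
37:1705--1732, 2009.

\bibitem{PKL} V.~H. de la Pe\~na, M.~J. Klass and T.~L. Lai.
Self-normalized processes: exponential inequalities, moment bounds and
iterated logarithm laws. \emph{Ann. Probab.} 32:1902--1933, 2004.

\bibitem{FGL} X.~Fan, I.~Grama and Q.~Liu. Exponential inequalities for
martingales with applications. \emph{Electron. J. Probab.} 20(1):1--22,
2015.

\bibitem{GG} S.~Ga\"iffas and A.~Guilloux. High-dimensional additive
hazards models and the Lasso. \emph{Electron. J. Stat.} 6:522--546, 2012.
arXiv:1106.4662.

\bibitem{HRR} N.~R. Hansen, P.~Reynaud-Bouret and V.~Rivoirard. Lasso and
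probabilistic inequalities for multivariate point processes.
\emph{Bernoulli} 21:83--143, 2015.

\bibitem{HRMS20} S.~R. Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon.
Time-uniform Chernoff bounds via nonnegative supermartingales.
\emph{Probab. Surv.} 17:257--317, 2020.

\bibitem{HRMS21} S.~R. Howard, A.~Ramdas, J.~McAuliffe and J.~Sekhon.
Time-uniform, nonparametric, nonasymptotic confidence sequences.
\emph{Ann. Statist.} 49:1055--1080, 2021.

\bibitem{KLT} V.~Koltchinskii, K.~Lounici and A.~B. Tsybakov. Nuclear-norm
penalization and optimal rates for noisy low-rank matrix completion.
\emph{Ann. Statist.} 39:2302--2329, 2011.

\bibitem{Lemler} S.~Lemler. Oracle inequalities for the Lasso in the
high-dimensional Aalen multiplicative intensity model. arXiv:1206.5628,
2012.

\bibitem{LinYing} D.~Y. Lin and Z.~Ying. Semiparametric analysis of the
additive risk model. \emph{Biometrika} 81:61--71, 1994.

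\bibitem{Orabona} F.~Orabona. From betting to empirical Bernstein LIL.
Technical report, 2018; arXiv:2605.22124, 2026.

\bibitem{RS} H.~Robbins and D.~Siegmund. Boundary crossing probabilities
for the Wiener process and sample sums. \emph{Ann. Math. Statist.}
41:1410--1429, 1970.

\end{thebibliography}

\end{document}
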